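\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\ind}{ind}

\title{A Short Proof of the Upper Bound for the Ring Loading Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Ring Loading Problem}, each demand between two nodes of a cycle
must be sent along one of the two paths joining them, and the largest edge load
is to be minimized. Let $L$ be the optimum, $L^*$ the optimum when demands may
be split, and $D$ the largest demand. D\"aubel~\cite{Dau19} proved that
$L \leq L^* + 1.3D$, and Unda~\cite{Und26} recently lowered the constant to
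$1.25$. Both proofs build a family of greedy solutions adapted to the instance
and search it by a case analysis. We give a short, self-contained proof of the
stronger bound, and hence of both. It consists of one counting identity for two
greedy solutions and the fact that an interval is connected.
\end{abstract}

\section{Introduction}

An instance of the \emph{Ring Loading Problem} consists of an undirected cycle
with nodes $[n] := \{1,\ldots,n\}$ and a demand $d_{i,j} \geq 0$ for all nodes
$i<j$. A \emph{split routing} distributes each demand over the two paths
between its end nodes. The routing is \emph{unsplittable} if each demand uses
only one path. The \emph{load} of an edge is the total flow through it. We
write $L$ and $L^*$ for the smallest maximum load of an unsplittable and of a
split routing, respectively, and set $D := \max_{i<j} d_{i,j}$.

The problem goes back to work of Cosares and Saniee~\cite{CS94} on SONET
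rings. Schrijver, Seymour and Winkler~\cite{SSW98} showed that a greedy
procedure makes any split routing unsplittable at the cost of at most
$\frac32 D$ additional load per edge. Skutella~\cite{Sku16} ran this procedure
both forwards and backwards, joined pieces of different runs, and obtained
$\frac{19}{14}D$. The bound was improved to $\frac{13}{10}D$ by
D\"aubel~\cite{Dau19} and to $\frac54 D$ by Unda~\cite{Und26}.

The last two proofs depend on a parameter $\delta$ that measures how near a
demand comes to $\frac12 D$. D\"aubel constructs three greedy solutions, checks
in two cases that they satisfy the hypotheses of a lemma of Skutella on cyclic
orders, and balances the outcome against a second bound for demands of medium
size. Unda lifts greedy solutions from a circle to the real line and proves two
non-crossing lemmas for the lifts. These are applied, in several cases, to
solutions placed on a grid whose mesh depends on $\delta$. Demands of value
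$\frac12 D$ require a separate argument.

\paragraph{Our contributions}

We give a simpler proof of the following theorem. It contains the main theorem
of~\cite{Dau19}; the constant $\frac54$ is that of~\cite{Und26}.

\begin{theorem}
\label{thm:main}
For every split routing there is an unsplittable routing in which the load of
each edge is larger by at most $\frac54 D$. Consequently,
$L \leq L^* + \frac54 D \leq L^* + \frac{13}{10}D$.
\end{theorem}

A run of the greedy procedure starts at a point of an interval, and we attach
an integer to each run. If the theorem failed, this integer would be the same
for all runs. But when the largest demand is processed first, the runs from the
two ends of the interval merge after one step, and their integers visibly
differ.

The tools in Section~\ref{sec:prel} are due to Schrijver et al.\ and Skutella,
and we prove them again in a few lines each. The closest earlier work is
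Unda's. Our Lemma~\ref{lem:count} is a counting form of the first non-crossing
lemma~\cite[Lemma~3.2]{Und26}, proved without lifts; the estimate in its proof
already occurs in~\cite{Sku16}. Unda also moves the start point until a
transition occurs. The simplification comes from two changes, both made in
Lemma~\ref{lem:close}.
\begin{itemize}
\item We cut the ring at a \emph{largest} demand, where
\cite{Sku16,Dau19} cut it at a demand of medium size. This forces a transition
at once. It replaces Unda's second non-crossing lemma and the final case
analysis, and it makes Skutella's lemma on cyclic orders unnecessary.
\item We let the start point vary continuously and match it exactly with the
end point of a backward run. No error has to be absorbed, so the grid, the
parameter $\delta$ and the separate bound for medium demands all disappear.
\end{itemize}

\paragraph{Further Related Work}

The constant in Theorem~\ref{thm:main} cannot be lowered to $1$. Schrijver et
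al.~\cite{SSW98} gave a lower bound of $1.01$, Skutella~\cite{Sku16} one of
$1.1$, and Georgiev et al.~\cite{GGTW25} one of $1.119$. Computational
certificates for $\frac98$ are reported in~\cite{Und26}. Upper bounds for the
ring are also an ingredient of bounds for unsplittable flows in outerplanar
graphs~\cite{AK25,AS26}.

\paragraph{Outline}

Section~\ref{sec:prel} translates the problem into the language of patterns.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and
Section~\ref{sec:concl} records two by-products of the proof.

\section{Preliminaries}
\label{sec:prel}

A demand is \emph{split} if both of its paths carry positive flow. Two demands
\emph{cross} if they have four distinct end nodes that alternate around the
ring.

\begin{observation}[\cite{SSW98}]
\label{obs:cross}
Every split routing can be changed, without raising any load, so that its split
demands cross pairwise.
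\end{observation}

\begin{proof}
Two split demands that do not cross have edge-disjoint paths $P_1$ and $P_2$.
Shift flow of the first demand onto $P_1$ and flow of the second onto $P_2$, at
the same rate, until one of them is no longer split. Loads on $P_1 \cup P_2$
stay the same and all other loads drop. Repeat as long as possible.
\end{proof}

After this step we keep the routes of all demands that are not split. Let $m$
be the number of split demands; we may assume $m \geq 1$. Number their end
nodes $1,\ldots,2m$ clockwise, \emph{beginning at an end node of a largest
split demand}. Since these demands cross pairwise, the $i$-th one joins $i$ to
$i+m$. Let it send $u_i>0$ clockwise and $v_i>0$ counter-clockwise, and put
$d_i := u_i+v_i$. After scaling,
\begin{equation*}
d_1 = 1 \leq D \qquad\text{and}\qquad d_i \leq 1 \quad\text{for all } i \in [m].
\end{equation*}

Making demand $i$ unsplittable changes its clockwise flow by some
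$z_i \in \{v_i,-u_i\}$ and its counter-clockwise flow by $-z_i$. For
$j \in [m]$, the load of every edge between the end nodes $j$ and $j+1$ then
changes by
\begin{equation*}
c_j(z) := \sum_{i \leq j} z_i - \sum_{i>j} z_i ,
\end{equation*}
and the load between $j+m$ and $j+m+1$ (modulo $2m$) changes by $-c_j(z)$. It
therefore suffices to find a vector $z$ whose \emph{additive performance}
$\max_j |c_j(z)|$ is at most $\frac54$.

As in~\cite{Sku16}, a \emph{pattern} is a sequence of reals $p(0),\ldots,p(m)$
whose \emph{steps} $z_k = p(k)-p(k-1)$ satisfy $z_k \in \{v_k,-u_k\}$. It
\emph{rises} at step $k$ if $z_k = v_k$ and \emph{falls} otherwise. Let
$S := [-\frac12,\frac12]$.

\begin{definition}[cf.~\cite{Sku16}]
A \emph{forward greedy pattern} $p$ starts at a point $p(0) \in S$ and, for
$k=1,\ldots,m$, takes as $p(k)$ whichever of the two \emph{candidates}
$p(k-1)-u_k$ and $p(k-1)+v_k$ is nearer to $0$. A \emph{backward greedy
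pattern} $q$ ends at a point $q(m) \in S$ and, for $k=m,\ldots,1$, takes as
$q(k-1)$ whichever of the candidates $q(k)-v_k$ and $q(k)+u_k$ is nearer to
$0$. In a tie, both choices are allowed.
\end{definition}

Greedy patterns never leave $S$. Indeed, the two candidates lie on opposite
sides of a point of $S$ and are $d_k \leq 1$ apart. So at least one of them is
in $S$, and then so is the chosen one.

\begin{lemma}[\cite{Sku16}]
\label{lem:join}
Let $p$ and $q$ be patterns with values in $S$, and let $0 \leq k \leq m$. The
vector $z$ formed by the first $k$ steps of $p$ and the last $m-k$ steps of $q$
has additive performance at most
\begin{equation*}
1 + |p(k)-q(k)| + |p(0)+q(m)| .
\end{equation*}
\end{lemma}

\begin{proof}
Put $g := p(k)-q(k)$ and $s := p(0)+q(m)$. The sums defining $c_j(z)$ telescope
to $2p(j)-g-s$ if $j \leq k$, and to $2q(j)+g-s$ if $j>k$.
\end{proof}

\section{Proof of the Upper Bound}
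\label{sec:upper}

Call two patterns $p$ and $q$ \emph{close} if $|p(k)-q(k)| \leq \frac14$ for
some $k \in \{0,\ldots,m\}$. In view of Lemma~\ref{lem:join}, we look for close
greedy patterns with $q(m)=-p(0)$. Write $\chi(t) := 1$ for $t>0$ and
$\chi(t) := 0$ for $t \leq 0$.

\begin{definition}
Step $k$ is \emph{large} if $d_k > \frac12$. For a pattern $p$, let $N(p)$ be
the number of large steps at which $p$ rises. The \emph{index} of $p$ is
\begin{equation*}
\ind(p) := N(p) - \chi\bigl(p(0)+p(m)\bigr).
\end{equation*}
\end{definition}

If a forward and a backward greedy pattern are not close, they pass each other
exactly at the large steps at which they move in opposite directions. This is
the content of the next lemma.

\begin{lemma}
\label{lem:count}
If a forward greedy pattern $p$ and a backward greedy pattern $q$ are not
close, then
\begin{equation*}
N(p)-N(q) = \chi\bigl(p(m)-q(m)\bigr) - \chi\bigl(p(0)-q(0)\bigr).
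\end{equation*}
\end{lemma}

\begin{proof}
Let $g_k := p(k)-q(k)$, so that $|g_k|>\frac14$ for all $k$. It suffices to
show that step $k$ contributes $\chi(g_k)-\chi(g_{k-1})$ to $N(p)-N(q)$.

If the step is not large, or if $p$ and $q$ move in the same direction, it
contributes $0$. In this case $|g_k-g_{k-1}| \leq \frac12$, so $g_{k-1}$ and
$g_k$ have the same sign.

If the step is large, $p$ rises and $q$ falls, it contributes $1$. Both
patterns have rejected their lower candidates, $p(k-1)-u_k$ and $q(k)-v_k$. A
lower candidate is rejected only if the midpoint of the two candidates is at
most $0$, so both numbers are at most $-\frac12 d_k < -\frac14$. Since $q(k)$
and $p(k-1)$ are at least $-\frac12$, we get
\begin{equation*}
g_{k-1} = \bigl(p(k-1)-u_k\bigr) - q(k) < \tfrac14
\qquad\text{and}\qquad
g_k = p(k-1) - \bigl(q(k)-v_k\bigr) > -\tfrac14 .
\end{equation*}
As $|g_{k-1}|,|g_k|>\frac14$, this means $g_{k-1}<0<g_k$, as required. A large
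step at which $p$ falls and $q$ rises is the mirror image: it contributes $-1$,
and $g_{k-1}>0>g_k$.
\end{proof}

\begin{lemma}
\label{lem:close}
For some $x \in S$, there are a forward greedy pattern starting at $x$ and a
backward greedy pattern ending at $-x$ that are close.
\end{lemma}

\begin{proof}
Suppose not. Given $x \in S$, fix a backward greedy pattern $q$ ending at $-x$.
Every forward greedy pattern $p$ starting at $x$ satisfies
$p(0)+p(m) = p(m)-q(m) \neq 0$, and Lemma~\ref{lem:count} yields
\begin{equation}
\label{eq:index}
\ind(p) = N(q) - \chi\bigl(x-q(0)\bigr).
\end{equation}
The right-hand side does not involve $p$. Hence all forward greedy patterns
starting at $x$ have the same index, however ties are broken. Call it $f(x)$.

For a vector $z$ of steps, let $I_z$ be the set of all $x \in S$ for which the
pattern $p$ with start point $x$ and steps $z$ is forward greedy. A rise at
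step $k$ requires $p(k-1) \leq \frac12(u_k-v_k)$ and a fall requires
$p(k-1) \geq \frac12(u_k-v_k)$, so $I_z$ is a closed interval, possibly empty.
On $I_z$ the number $N(p)$ is fixed, and $p(0)+p(m) = 2x+\sum_i z_i$ keeps its
sign because it never vanishes. Thus $f$ is constant on each of finitely many
closed intervals that cover $S$. Since $S$ is connected, $f$ is constant.

Now we use $d_1=1$. A forward greedy pattern $p^-$ starting at $-\frac12$ must
first rise, to $-\frac12+v_1$. A forward greedy pattern $p^+$ starting at
$\frac12$ must first fall, to $\frac12-u_1$. This is the same point, so we may
let $p^-$ and $p^+$ agree from there on. Then $N(p^-)=N(p^+)+1$ and
$p^-(0)+p^-(m) < p^+(0)+p^+(m)$, and therefore
\begin{equation}
\label{eq:ends}
\ind(p^-) > \ind(p^+).
\end{equation}
So $f(-\frac12) > f(\frac12)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
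The patterns $p$ and $q$ given by Lemma~\ref{lem:close} satisfy $p(0)+q(m)=0$
and $|p(k)-q(k)| \leq \frac14$ for some $k$. Lemma~\ref{lem:join} turns them
into an unsplittable routing of additive performance at most
$\frac54 \leq \frac54 D$. Starting from an optimal split routing gives the
bound on $L$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We derived the bounds of D\"aubel and Unda by comparing forward greedy patterns
starting at $x$ with a backward greedy pattern ending at $-x$. We close with
two remarks, neither of which is needed for Theorem~\ref{thm:main}.

First, the argument finds a routing of additive performance at most
$\frac{13}{10}$ with $O(m)$ arithmetic operations after the preprocessing of
Section~\ref{sec:prel}. Compute forward greedy patterns from the eleven points
$-\frac12,-\frac{4}{10},\ldots,\frac12$, using $p^-$ and $p^+$ at the ends.
Inequality~\eqref{eq:ends} holds unconditionally, so two consecutive patterns
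differ in index. Let $x$ be the midpoint of their start points, and let $q$ be
a backward greedy pattern ending at $-x$. If one of the two, say $p$, is not
close to $q$, then it still satisfies~\eqref{eq:index}, because
$|p(0)-x|=\frac1{20}$ is too small to affect either sign in
Lemma~\ref{lem:count}. They cannot both satisfy~\eqref{eq:index}, so one of
them is close to $q$, and Lemma~\ref{lem:join} gives the bound
$1+\frac14+\frac1{20}=\frac{13}{10}$.

Second, suppose that none of the scaled demands $d_i$ lies strictly between
$\delta$ and $1-\delta$, where $0 \leq \delta \leq \frac12$. Then
Section~\ref{sec:upper} remains valid with $\frac\delta2$ in place of $\frac14$
in the definition of closeness: a step that is not large changes the gap by at
most $\delta$, and at a large step the rejected candidate has absolute value at
least $\frac12-\frac\delta2$. Such instances therefore admit additive
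performance at most $1+\frac\delta2$. The optimal constant in
Theorem~\ref{thm:main} remains unknown, and demands of about half the largest
value are the only obstacle to lowering $\frac54$.

\end{document}
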